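\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\ii}{\mathrm i}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed Hodge formality of arrangement complements]
{Mixed Hodge formality of configuration spaces and of redundant subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the configuration space of $k$ points in $\C^n$ is mixed
Hodge formal if and only if $n\geq 2$ or $k\leq 2$. More generally, for
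any complex subspace arrangement and any $n\geq 2$, the mixed Hodge
structure on the rational homotopy type of the complement of the
$n$-fold redundant arrangement splits. In contrast, the complement of a
central hyperplane arrangement is mixed Hodge formal only if the
arrangement is Boolean.
\end{abstract}

\maketitle

\section{Introduction} \label{sect_intr}

Let $\Aa=\{X_1,\ldots,X_N\}$ be a collection of proper affine subspaces
of a complex vector space $V$, with complement $\MM(\Aa)$. For $n\geq1$,
the subspaces $X_i^n\subset V^n$ form the {\em redundant arrangement\/}
$\Aa^{(n)}$, compare~\cite{CCX}. If $\Aa$ is the braid arrangement
in~$\C^k$, then $\MM(\Aa^{(n)})$ is the space $F_k(\C^n)$ of ordered
configurations of $k$ points in~$\C^n$. The rational homotopy types of
these varieties carry mixed Hodge structures, by work of
Morgan~\cite{Mo} and Navarro Aznar~\cite{Na}. This note is concerned
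with whether these structures contain more information than the
cohomology ring does.

A variety for which they do not is called {\em mixed Hodge formal}. The
notion was introduced by Magalh\~aes~\cite{Ma}. It is strictly stronger
than formality, as is shown by projective manifolds that go back to
Carlson, Clemens and Morgan~\cite{CCM}. Ordinary formality holds for
hyperplane arrangements by Brieskorn~\cite{Br}, and for linear subspace
arrangements with geometric intersection lattice by Feichtner and
Yuzvinsky~\cite{FY}. In particular, it holds for all $F_k(\C^n)$. By
means of an obstruction theory, Magalh\~aes proved that $F_k(\C^n)$ is
mixed Hodge formal for $k<2n$ \cite[Prop.\ 5.11]{Ma}. In each dimension,
this leaves all but finitely many values of $k$ open.

We settle the remaining cases: {\em $F_k(\C^n)$ is mixed Hodge formal if
and only if $n\geq2$ or $k\leq2$}. Both directions are instances of
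results on arrangements. For every $\Aa$ and every $n\geq2$, we prove
that the mixed Hodge structure on the rational homotopy type of
$\MM(\Aa^{(n)})$ splits over~$\Q$ (Theorem~\ref{thm_split}). Hence this
variety is mixed Hodge formal as soon as it is formal. For $n=1$ and a
central hyperplane arrangement, we prove that any linear dependence
among the defining forms destroys mixed Hodge formality
(Theorem~\ref{thm_hyp}).

The splitting is obtained without computing obstruction groups. We cover
$\MM(\Aa^{(n)})$ by products of open subsets of $V$ and of $V^{n-1}$,
and we keep track of the weights in the two factors separately. It turns
out that extension classes of Tate structures enter only in pairs, one
from each factor, and products of such classes vanish. The idea of
using weights in the factors of a decomposition of Euclidean space
appears, for the little disks operads, in work of Boavida de Brito and
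Horel~\cite{BH}. Products in absolute Hodge cohomology are studied in
connection with mixed Hodge formality in~\cite{Ma2}. Our obstruction for
$n=1$ is the number $\zeta(3)$. For three lines in the plane, this is
its classical appearance in the fundamental group of the thrice
punctured line~\cite{De}.

Section~\ref{sect_prelim} contains the definitions, the differential
graded algebra that computes absolute Hodge cohomology, and the covering
by products. We prove the splitting in Section~\ref{sect_split} and
treat hyperplane arrangements in Section~\ref{sect_hyp}. The final
section examines what the method requires and extends the splitting to
motives over number fields.

\section{Preliminaries} \label{sect_prelim}

\subsection{Mixed Hodge formality} \label{ssect_mhf}

Unless stated otherwise, differential graded algebras (d.g.a.'s) are
unital, graded commutative, non-negatively graded and defined over~$\Q$.
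For a complex $B$, we write $B[t,dt]$ for its tensor product with the
polynomial forms on a line. We regard its elements $\gamma$ as paths,
with end points $\gamma(0),\gamma(1)\in B$.

\begin{df}
A {\em weighted\/} d.g.a.\ is a d.g.a.\ with a decomposition
$Q=\bigoplus_{w\geq0}Q(w)$ into subcomplexes such that
$Q(w)\,Q(w')\subseteq Q(w+w')$. Morphisms of weighted d.g.a.'s preserve
the {\em weight\/}~$w$.
\end{df}

The construction of minimal Sullivan models, and the lifting of maps out
of Sullivan algebras along quasi-isomorphisms up to homotopy
\cite[\S\S 12, 14]{FHT}, apply to weighted d.g.a.'s. One only has to
make all choices homogeneous.

A {\em mixed Hodge diagram\/} $A$ consists of a filtered d.g.a.\
$(A_\Q,W)$, a bifiltered complex d.g.a.\ $(A_\C,W,F)$, and a string of
filtered quasi-isomorphisms joining $(A_\Q,W)\otimes\C$ to $(A_\C,W)$.
The underlying complexes are required to form a mixed Hodge complex. We
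take $W$ after d\'ecalage, as in~\cite{Be}. Thus the filtrations induce
a mixed Hodge structure on the cohomology $H$, and the subcomplexes
$W_m$, $F^p$ and $F^pW_m$ have cohomology $W_mH$, $F^pH$ and $F^pW_mH$,
respectively. Two diagrams are {\em quasi-isomorphic\/} if a zigzag of
quasi-isomorphisms of diagrams connects them.

A smooth complex variety $X$ has a mixed Hodge diagram $A(X)$, see
\cite{Na} and \cite[Sect.~6]{CH}. Taking the direct limit over all
normal crossing compactifications makes it a contravariant functor
of~$X$. The algebra $A_\Q(X)$ is a rational model of $X$. The algebra
$A_\C(X)$ consists of the smooth forms with logarithmic poles at
infinity. It is contained in the de Rham algebra $\EE(X;\C)$, and the
string realizes the de Rham equivalence.

A weighted d.g.a.\ $Q$ with finite dimensional cohomology also defines a
mixed Hodge diagram. Its string consists of identity maps, and
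\[
  W_mQ=\bigoplus_{2w\leq m}Q(w)\,,\qquad
  F^p(Q\otimes\C)=\bigoplus_{w\geq p}Q(w)\otimes\C\,.
\]
So $H^*(Q(w))$ is a sum of copies of the Tate structure $\Q(-w)$.

\begin{df}
The variety $X$ is {\em mixed Hodge formal\/} \cite{Ma} if $A(X)$ is
quasi-isomorphic to $H^*(X)$, with its mixed Hodge structure and zero
differential. We call $X$ {\em split\/} if $A(X)$ is quasi-isomorphic to
the diagram of a weighted d.g.a.
\end{df}

A {\em ho-morphism\/} of diagrams consists of a filtration preserving
d.g.a.\ map at each place of the diagram and, for each arrow of the
string, a filtered homotopy for the resulting square. We will use the
following fact.

\begin{prop} \label{prop_ho}
{\rm (\cite[Sect.\ 3]{Ma}, see also \cite{Ci})}
If a ho-morphism of mixed Hodge diagrams induces an isomorphism in
cohomology, then its source and target are quasi-isomorphic.
\end{prop}

\subsection{The absolute Hodge algebra} \label{ssect_abs}

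We attach a weighted d.g.a.\ $D(A)$ to a mixed Hodge diagram~$A$. An
element of $D(A)(w)$ consists of
\begin{itemize}
\item[(i)] an element $b\in W_{2w}B$ for each algebra $B$ of the string,
where the first element is required to lie in $A_\Q$ and the last one in
$F^wA_\C$;
\item[(ii)] for each arrow $\phi:B\to B'$ of the string, a path in
$W_{2w}B'[t,dt]$ from $\phi(b)$ to~$b'$.
\end{itemize}
Product and differential are taken componentwise. By construction, a
morphism of weighted d.g.a.'s $Q\to D(A)$ is the same as a ho-morphism
from the diagram of $Q$ to~$A$. Taking the first component gives a
natural d.g.a.\ map $\beta:D(A)\to A_\Q$.

We write $D(X)$ for $D(A(X))$. The complex $D(X)(w)$ computes
Beilinson's absolute Hodge cohomology of $X$ with coefficients in
$\Q(w)$ \cite{Be}. Each $D(X)$ is an algebra over
\[
   R\,:=\,D(\mathrm{point})\,.
\]

Projection to the first and last components maps $D(A)(w)$ onto
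$W_{2w}A_\Q\oplus F^wW_{2w}A_\C$, and the kernel has cohomology
$W_{2w}H^{*-1}_\C$. This gives a long exact sequence
\begin{equation} \label{eq_les}
\cdots\to H^i(D(A)(w))\to W_{2w}H^i_\Q\oplus F^wW_{2w}H^i_\C
\to W_{2w}H^i_\C\to\cdots\,,
\end{equation}
which is compatible with multiplication by cocycles of $D(A)$. In
particular, $D$ preserves quasi-isomorphisms. The total complex of a
cube of mixed Hodge complexes is again a mixed Hodge complex, and $D$
commutes with forming total complexes. Hence \eqref{eq_les} holds for
these as well.

For an arrangement $\Aa=\{X_1,\ldots,X_N\}$ in $V$ and subsets $I,S$ of
$[N]=\{1,\ldots,N\}$, we set
\[
 X_I=\bigcap_{i\in I}X_i\,,\qquad
 U_S=V\setminus\bigcup_{i\in S}X_i\,,\qquad
 \Phi_I=\bigoplus_{S\subseteq I}D(U_S)[-|S|]\,.
\]
Here $X_\emptyset=V$, and the $R$-module $\Phi_I$ is the total complex
of the cube of restriction maps.

\begin{prop} \label{prop_D}
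{\bf (1)} For Zariski open subsets $O_1,O_2$ of a smooth variety, the
square formed by $D(O_1\cup O_2)$, $D(O_1)$, $D(O_2)$ and
$D(O_1\cap O_2)$ has acyclic total complex.

\noindent
{\bf (2)} $H^*(R(0))=\Q$, and for $w>0$ the cohomology of $R(w)$ is
concentrated in degree~$1$.

\noindent
{\bf (3)} If $X_I$ is empty, then $\Phi_I$ is acyclic. If $X_I$ is
non-empty of codimension $c$, then there is a cocycle $\tau_I\in\Phi_I$
of degree $2c$ and weight $c$ such that the map $R\to\Phi_I$,
$a\mapsto a\tau_I$, is a quasi-isomorphism. The class of $\beta(\tau_I)$
spans $H^*(V,V\setminus X_I;\Q)$.
\end{prop}

\begin{proof}
Part (1) follows from \eqref{eq_les} and the Mayer--Vietoris sequence.
For a point, the last map in \eqref{eq_les} is $\Q\oplus\C\to\C$ if
$w=0$, and $\Q\to\C$ if $w>0$. This gives~(2).

The sets $U_{\{i\}}$, $i\in I$, cover $V\setminus X_I$, and their
intersections are the $U_S$. So the total complex of the cube
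$(A(U_S))_{S\subseteq I}$ has cohomology $H^*(V,V\setminus X_I)$. This
is zero if $X_I$ is empty, and is $\Q(-c)$ in degree $2c$ otherwise. In
the first case we are done by~\eqref{eq_les}. In the second case,
\eqref{eq_les} shows that $\Phi_I(w)$ is acyclic for $w<c$, and that a
rational generator lifts to a cocycle $\tau_I\in\Phi_I(c)$. For
$w\geq c$, multiplication by $\tau_I$ maps the sequence \eqref{eq_les}
for $R(w-c)$ to the one for $\Phi_I(w)$. It is bijective on the terms
that involve $H_\Q$ or $H_\C$, and the five lemma applies.
\end{proof}

\subsection{Covering the complement by products} \label{ssect_cover}

Fix $n\geq2$ and write $M=\MM(\Aa^{(n)})$. We use a prime for objects
attached to the arrangement $\Aa^{(n-1)}$ in $V'=V^{n-1}$, and we put
$U_{S,T}=U_S\times U'_T$. A point $(v,v')\in V\times V'$ avoids $X_i^n$
if and only if $v\notin X_i$ or $v'\notin X_i'$. Therefore
\begin{equation} \label{eq_cover}
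 M\,=\,\bigcap_{i=1}^N\big(U_{\{i\},\emptyset}\cup U_{\emptyset,\{i\}}\big)
  \,=\,\bigcup_{S\cup T=[N]}U_{S,T}\,.
\end{equation}

A {\em double cube\/} $K=(K_{S,T})$ is a functor from pairs of subsets
of $[N]$, ordered by inclusion, to complexes. For $I\subseteq[N]$, we
denote by $\Tot_IK$ the total complex of the subcube
$(K_{S,T})_{S,T\subseteq I}$.

The homotopy limit over the pairs in \eqref{eq_cover} can be written
down explicitly. For a commutative square $B$ of complexes, with initial
vertex $B_{00}$ and final vertex $B_{11}$, let
\[
 PB=\{(b,\gamma,b')\in B_{10}\times B_{11}[t,dt]\times B_{01}\mid
      b\mapsto\gamma(0),\ b'\mapsto\gamma(1)\}\,.
\]
The functor $P$ is exact and preserves quasi-isomorphisms. It takes
squares of (weighted) d.g.a.'s to (weighted) d.g.a.'s. Constant paths
define a map $B_{00}\to PB$, and integration of paths gives a natural
quasi-isomorphism from the cone of this map to a shift of the total
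complex of~$B$.

A double cube is a functor on the product of $N$ squares, where the
$i$-th square records whether $i\in S$ and whether $i\in T$. We let
$\Pi K$ be the result of applying $P$ in each of the $N$ factors. It
involves only the $K_{S,T}$ with $S\cup T=[N]$.

\begin{prop} \label{prop_cube}
{\bf (1)} If a map of double cubes induces quasi-isomorphisms on
$\Tot_I$ for all $I\subseteq[N]$, then it induces a quasi-isomorphism
on~$\Pi$.

\noindent
{\bf (2)} For $G=D$ and for $G=A_\Q$, restriction defines a
quasi-isomorphism $G(M)\to\Pi\,G(U_{\bullet,\bullet})$.
\end{prop}

\begin{proof}
{\bf (1)} Passing to the cone, we have to show that $\Pi K$ is acyclic
if all $\Tot_IK$ are. This is clear for $N=0$. For $N>0$ and
$S,T\subseteq[N-1]$, let $K^0_{S,T}=K_{S,T}$, and let $K^1_{S,T}$ be the
total complex of the square at $(S,T)$ in the $N$-th factor. Then
\[
 \Tot_IK^0=\Tot_IK\,,\qquad \Tot_IK^1\cong\Tot_{I\cup\{N\}}K\,,
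\]
so $\Pi K^0$ and $\Pi K^1$ are acyclic by induction. The cone of
$\Pi K^0\to\Pi K$ is quasi-isomorphic to a shift of $\Pi K^1$. Hence
$\Pi K$ is acyclic.

\noindent
{\bf (2)} We show by induction on $N$ that
$G(O\cap M)\to\Pi\,G(O\cap U_{\bullet,\bullet})$ is a quasi-isomorphism
for every non-empty Zariski open $O\subseteq V^n$. Set
$O_1=O\cap(U_{\{N\},\emptyset}\cup U_{\emptyset,\{N\}})$. By the
Mayer--Vietoris property, the double cube
$(G(O_1\cap U_{S,T}))_{S,T\subseteq[N-1]}$ maps by quasi-isomorphisms to
the one obtained from $G(O\cap U_{\bullet,\bullet})$ by applying $P$ in
the $N$-th factor. The claim now follows from \eqref{eq_cover} and the
induction hypothesis for~$O_1$.
\end{proof}

\section{Splitting and formality for $n\geq2$} \label{sect_split}

\begin{thm} \label{thm_split}
Let $\Aa$ be an arrangement of proper affine subspaces in a complex
vector space, and let $n\geq2$. Then $\MM(\Aa^{(n)})$ is split.
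\end{thm}

\begin{proof}
We keep the notation of Section~\ref{ssect_cover}. For weighted
complexes $B$ and $B'$, consider the Segre product
\[
   B\,\#\,B'\,=\,\bigoplus_{w\geq0}B(w)\otimes B'\big((n-1)w\big)
   \,\subseteq\, B\otimes B'\,,
\]
where the $w$-th summand has weight $nw$. If $B$ and $B'$ are weighted
d.g.a.'s, then so is $B\,\#\,B'$. Let $C=R\,\#\,R$, and let $\mu:C\to R$
be the multiplication map. Since $n-1>0$, Proposition~\ref{prop_D}(2)
gives
\begin{equation} \label{eq_C}
 H^*(C(0))=\Q\,,\qquad H^i(C(v))=0\ \mbox{ for } v>0,\ i\neq2\,.
\end{equation}
The proof has four steps.

\smallskip\noindent
{\bf (1)} {\em If $X_I\neq\emptyset$, then multiplication by
$\tau_I\otimes\tau'_I$ is a quasi-isomorphism of $C$-modules
$C\to\Phi_I\,\#\,\Phi'_I$. If $X_I=\emptyset$, then
$\Phi_I\,\#\,\Phi'_I$ is acyclic.}

Let $X_I$ be non-empty of codimension $c$. Then $X'_I=X_I^{n-1}$ has
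codimension $(n-1)c$, so $\tau_I\otimes\tau_I'$ lies in the Segre
product. By Proposition~\ref{prop_D}(3), multiplication by it is a
quasi-isomorphism
\[
 R(w-c)\otimes R\big((n-1)(w-c)\big)\longrightarrow
 \Phi_I(w)\otimes\Phi'_I\big((n-1)w\big)
\]
for each $w$, where $R$ is understood to be zero in negative weights.
The left hand sides add up to $C$. The second assertion is immediate
from the same proposition.

\smallskip\noindent
{\bf (2)} {\em There is a weighted relative Sullivan algebra
$C\subseteq E$ with $H^*(E)=\Q$ such that $\mu$ extends to a morphism of
weighted d.g.a.'s $\mu:E\to R$.}

Starting from $E_0=C$, we construct $E_v=E_{v-1}\otimes\Lambda Y_v$ and
an extension of $\mu$ to $E_v$. The space $Y_v$ will have weight $v$ and
lie in degrees $\geq1$, and $E_v$ will be acyclic in the weights
$1,\ldots,v$.

Suppose that $E_{v-1}$ has been constructed. We claim that
$H^*(E_{v-1}(v))$ lies in degrees $\geq2$. As a relative Sullivan
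algebra, $E_{v-1}$ is a semifree $C$-module on the monomials in
$Y_1,\ldots,Y_{v-1}$. So $E_{v-1}(v)$ has an exhaustive increasing
filtration whose quotients are sums of complexes $C(v-v')\cdot y$, with
$y$ a monomial of weight $v'\leq v$. If $v'<v$, the cohomology of such a
complex lies in degrees $\geq2$ by~\eqref{eq_C}. If $v'=v$, the same
holds because $y$ has at least two factors. This proves the claim.

Choose cocycles representing a basis of $H^*(E_{v-1}(v))$. For each such
cocycle $z$, adjoin a generator $y_z$ with $dy_z=z$, and let $Y_v$ be
the span of these generators. They have degree $\geq1$. Weights below
$v$ are unaffected. The complex
$E_v(v)=E_{v-1}(v)\oplus(C(0)\otimes Y_v)$ is acyclic, since
$H^*(C(0))=\Q$. Finally, $\mu(z)$ is a cocycle of degree $\geq2$ in
$R(v)$. By Proposition~\ref{prop_D}(2) it has a primitive, which we take
as $\mu(y_z)$. The union $E$ of the $E_v$ has the required properties.

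\smallskip\noindent
{\bf (3)} {\em There are a double cube $K$ of weighted d.g.a.'s and a
morphism $\kappa:K\to D(U_{\bullet,\bullet})$ such that
$\beta\kappa:K\to A_\Q(U_{\bullet,\bullet})$ induces quasi-isomorphisms
on all\/ $\Tot_I$.}

Define
\[
 K_{S,T}=\big(D(U_S)\,\#\,D(U'_T)\big)\otimes_CE\,,\qquad
 \kappa(a\otimes b\otimes e)=
 \mathrm{pr}_1^*a\cdot\mathrm{pr}_2^*b\cdot\mu(e)\,.
\]
The map $\kappa$ is well defined because $\mu$ restricts to the
multiplication on~$C$. We have
\[
  \Tot_IK\,=\,(\Phi_I\,\#\,\Phi'_I)\otimes_CE\,.
\]
As $E$ is semifree over $C$, the functor $-\otimes_CE$ preserves
quasi-isomorphisms. By steps (1) and (2), the complex $\Tot_IK$ is
acyclic if $X_I$ is empty. Otherwise its cohomology is one-dimensional,
spanned by $\tau_I\otimes\tau'_I\otimes1$. On the other hand, the
K\"unneth theorem gives
\[
 H^*\big(\Tot_IA_\Q(U_{\bullet,\bullet})\big)\,=\,
 H^*(V,V\setminus X_I;\Q)\otimes H^*(V',V'\setminus X'_I;\Q)\,.
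\]
This vanishes if $X_I$ is empty. Otherwise it is one-dimensional,
spanned by the cross product of $\beta(\tau_I)$ and $\beta(\tau_I')$,
which is the image of $\tau_I\otimes\tau'_I\otimes1$.

\smallskip\noindent
{\bf (4)} {\em $M$ is split.}

Consider the commutative diagram
\[
\begin{array}{ccccc}
 \Pi K & \stackrel{\kappa}{\longrightarrow} & \Pi D(U_{\bullet,\bullet})
       & \longleftarrow & D(M)\\[1mm]
       & & \big\downarrow{\scriptstyle\beta} & & \big\downarrow{\scriptstyle\beta}\\[1mm]
       & & \Pi A_\Q(U_{\bullet,\bullet}) & \longleftarrow & A_\Q(M)\,.
\end{array}
\]
By Proposition~\ref{prop_cube} and step (3), the two restriction maps
and the composite $\beta\kappa$ are quasi-isomorphisms. Let $Q\to\Pi K$
be a weighted minimal Sullivan model. Its composite with $\kappa$ lifts,
up to homotopy, to a morphism of weighted d.g.a.'s $f:Q\to D(M)$. The
diagram shows that $\beta f$ is a quasi-isomorphism. So $f$ is a
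ho-morphism from the diagram of $Q$ to $A(M)$ that induces an
isomorphism in cohomology, and Proposition~\ref{prop_ho} applies.
\end{proof}

To pass from splitting to formality, we need that weights do not
obstruct formality. This is a standard averaging argument, which we
include for completeness.

\begin{lem} \label{lem_weights}
Let $Q$ be a connected weighted d.g.a.\ with finite dimensional
cohomology. If $Q$ is formal as a d.g.a., then it is quasi-isomorphic to
$H^*(Q)$ as a weighted d.g.a.
\end{lem}

\begin{proof}
Homotopy transfer along a homogeneous contraction gives a minimal
$C_\infty$-structure $m=(m_2,m_3,\ldots)$ on the reduced cohomology
$\bar H$, and all $m_r$ preserve weights. Formality provides an
$\infty$-morphism $f:(\bar H,m)\to(\bar H,m_2)$ with $f_1=\mathrm{id}$.
It suffices to find such an $f$ that preserves weights.

Suppose that $f_1,\ldots,f_{r-1}$ preserve weights. We denote by a
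superscript $(j)$ the part of a map that raises weights by $j$. Let
$\psi$ be multiplication by $2^w$ in weight $w$; it is an automorphism
of both structures. Then $g=\psi f\psi^{-1}f^{-1}$ is an
$\infty$-automorphism of $(\bar H,m_2)$. It agrees with the identity in
arities less than $r$, and $g_r=\sum_j(2^j-1)f_r^{(j)}$. The
coderivation $\xi=\log g$ commutes with $m_2$, hence so does each
$\xi^{(j)}$. Replace $f$ by
\[
   \exp\Big(-\sum_{j\neq0}\frac{\xi^{(j)}}{2^j-1}\Big)\circ f\,,
\]
where the sum is finite in each arity. This leaves
$f_1,\ldots,f_{r-1}$ unchanged and turns $f_r$ into $f_r^{(0)}$. Letting
$r$ grow, we obtain the desired $\infty$-morphism.
\end{proof}

\begin{cor} \label{cor_formal}
Let $\Aa$ be as in Theorem~\ref{thm_split}, $n\geq2$, and
$M=\MM(\Aa^{(n)})$.

\noindent
{\bf (1)} The mixed Hodge structure on each $\pi_i(M)\otimes\Q$ is a
direct sum of Tate structures.

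\noindent
{\bf (2)} $M$ is mixed Hodge formal if and only if it is formal.

\noindent
{\bf (3)} If $\Aa$ is a linear arrangement with geometric intersection
lattice, then $M$ is mixed Hodge formal.
\end{cor}

\begin{proof}
The subspaces $X_i^n$ have real codimension at least $4$, so $M$ is
simply connected. The algebra $Q$ from step (4) is a minimal model of
the diagram $A(M)$. The mixed Hodge structures on the duals of the
homotopy groups are those on its indecomposables \cite{Mo,Ci}. This
proves~(1).

If $M$ is formal, then so is $Q$. By Lemma~\ref{lem_weights}, the
diagram of $Q$ is then quasi-isomorphic to that of
$H^*(Q)\cong H^*(M)$. The converse in (2) is obvious.

By \cite{FY}, a complex linear subspace arrangement with geometric
intersection lattice has a formal complement. Since $\Aa$ and
$\Aa^{(n)}$ have isomorphic intersection lattices, (3) follows from~(2).
\end{proof}

\section{Non-formality for hyperplane arrangements} \label{sect_hyp}

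A central arrangement of distinct hyperplanes is {\em Boolean\/} if its
defining linear forms are linearly independent.

\begin{thm} \label{thm_hyp}
Let $\Aa$ be a central complex hyperplane arrangement, and let $n\geq1$.
Then $\MM(\Aa^{(n)})$ is mixed Hodge formal if and only if $n\geq2$ or
$\Aa$ is Boolean. In particular, $F_k(\C^n)$ is mixed Hodge formal if
and only if $n\geq2$ or $k\leq2$.
\end{thm}

\begin{proof}
For $n\geq2$ we apply Corollary~\ref{cor_formal}(3). So let $n=1$ and
$M=\MM(\Aa)$. If $\Aa$ is Boolean, then $H^*(M)$ is a free graded
commutative algebra, and varieties with free cohomology are mixed Hodge
formal \cite[Example 5.9]{Ma}.

Now assume that $\Aa$ is not Boolean and that $M$ is mixed Hodge formal.
Choose a dependent set of defining forms $\ell_0,\ldots,\ell_r$ of
smallest possible size. Then $r\geq2$, and after rescaling,
$\ell_0=\ell_1+\cdots+\ell_r$. The functions $x_j=\ell_j/\ell_0$ define
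a map
\[
  x:M\longrightarrow Z=\{x\in(\C^*)^r\mid x_1+\cdots+x_r=1\}\,.
\]
Let $\widetilde Z=\{u\in\C^r\mid\sum_je^{2\pi\ii u_j}=1\}$, which covers
$Z$ via $x_j=e^{2\pi\ii u_j}$. Let $\widetilde M=M\times_Z\widetilde Z$.
This $\Z^r$-covering of $M$ is connected, because the meridians of the
hyperplanes $\ell_1=0,\ldots,\ell_r=0$ map to a basis of $\Z^r$. We will
reach a contradiction by looking at periods on $\widetilde M$.

Write $H=H^*(M;\Q)$. By \cite[Lemme 5]{Br}, the $\Q$-algebra generated
by the forms $d\ell/(2\pi\ii\ell)$, for $\ell$ a defining form of $\Aa$,
maps isomorphically onto $H$. The inverse is a d.g.a.\ map
$\iota:H\to A_\C(M)$ with $\iota(H^q)\subseteq F^q$, and $H^q$ is of
type $(q,q)$. Give $H^q$ the weight $q$, and let $\varepsilon:Q\to H$ be
the weighted minimal model. Building it weight by weight, we see that a
generator of weight $w$ either represents a class of $H^w$ or kills a
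decomposable cocycle of weight $w$. By induction,
\begin{equation} \label{eq_wdeg}
   Q^q(w)=0\qquad\mbox{for } w<q\,.
\end{equation}

\smallskip\noindent
{\bf (1)} {\em The map $\iota\varepsilon:Q\to\EE(M;\C)$ is homotopic to
a map with values in real forms.}

Take a zigzag of quasi-isomorphisms from the diagram of $H$ to $A(M)$.
After composing with an automorphism of $H$, it induces the identity in
cohomology. Applying $D$ and lifting $Q\to H\to D(H)$ along the zigzag,
we get a morphism $Q\to D(M)$. Its first and last components
$f_\Q:Q\to A_\Q(M)$ and $f_\C:Q\to A_\C(M)$ both induce $\varepsilon^*$
in cohomology. They correspond to each other, up to homotopy, under the
de Rham equivalence. This equivalence is defined over $\R$, so $f_\C$ is
homotopic in $\EE(M;\C)$ to a real map. It remains to show that $f_\C$
is homotopic to $\iota\varepsilon$.

For this we use a truncation, as in \cite[Sect.\ 2]{CH}. Consider the
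sub-d.g.a.\ $B$ of $A_\C(M)$ given by
\[
   B^q=\{a\in F^qA_\C^q(M)\mid da\in F^{q+1}\}\,.
\]
The differential is strict for $F$, and $H^q$ has type $(q,q)$. Hence
$H^q(B)=H^q\otimes\C=H^q(\mathrm{gr}^q_FA_\C(M))$, and reduction modulo
$F^{q+1}$ defines a quasi-isomorphism of d.g.a.'s $p:B\to H\otimes\C$.
The map $\iota$ takes values in $B$, and $p\iota$ is the inclusion
of~$H$. Since $f_\C(Q(w))\subseteq F^w$, the map $f_\C$ also takes
values in $B$, by~\eqref{eq_wdeg}. Both $pf_\C$ and $\varepsilon$ vanish
on $Q^q(w)$ for $w>q$. They agree on $Q^q(q)$, which consists of
cocycles by~\eqref{eq_wdeg}. Thus $pf_\C=p\iota\varepsilon$. As $p$ is a
quasi-isomorphism and $Q$ is a Sullivan algebra, $f_\C$ and
$\iota\varepsilon$ are homotopic.

\smallskip\noindent
{\bf (2)} {\em There is $c\in\C^r$ such that, for every polynomial
$\varphi$ with rational coefficients, the closed form
$\varphi(u+c)\,du_1\cdots du_{r-1}$ has real periods on $\widetilde M$.}

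Step (1) gives a d.g.a.\ map $h:Q\to\EE(M\times[0,1];\C)$ that equals
$\iota\varepsilon$ at $0$ and is real at~$1$. Let $y_j\in Q^1(1)=H^1$ be
the class of $du_j$. On $\widetilde M\times[0,1]$ the form $h(y_j)$ is
exact. Choose a primitive that is real at~$1$. At $0$ it equals
$u_j+c_j$ for some constant $c_j$. These primitives extend $h$ to a
d.g.a.\ map
\[
 Q[z_1,\ldots,z_r]\longrightarrow\EE(\widetilde M\times[0,1];\C)\,,
 \qquad \deg z_j=0\,,\quad dz_j=y_j\,.
\]
Since $\dim Z=r-1$, we have $du_1\cdots du_r=0$, hence
$y_1\cdots y_r=0$ in $H$. Therefore $\varphi(z)\,y_1\cdots y_{r-1}$ is a
cocycle of $H[z_1,\ldots,z_r]$. Filtering by polynomial degree shows
that $Q[z_1,\ldots,z_r]\to H[z_1,\ldots,z_r]$ is a quasi-isomorphism. So
the class of our cocycle lifts to $Q[z_1,\ldots,z_r]$. The images of the
lift at $0$ and at $1$ agree in $H^*(\widetilde M;\C)$. The first is the
class of the form in question, and the second is real.

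\smallskip\noindent
{\bf (3)} {\em The map $H_*(\widetilde M;\Z)\to H_*(\widetilde Z;\Z)$ is
surjective.}

By homotopy lifting, it suffices to show that every map from a compact
space $\Sigma$ to $Z$ factors through $x:M\to Z$ up to homotopy. Let $X$
be the common kernel of $\ell_0,\ldots,\ell_r$. Then $Z$ is the
complement of the hyperplanes $\ell_0=0,\ldots,\ell_r=0$ in
$\mathbb P(V/X)$. Let $g=(g_1,\ldots,g_m)$ be the tuple of the remaining
defining forms that vanish on $X$. By minimality of $r$, any $r$ of the
forms $\ell_0,\ldots,\ell_r,g_1,\ldots,g_m$ are independent.

The tuples $g'$ of forms on $V/X$ with this property make up a non-empty
Zariski open set, which is connected and dense. For each of them, the
$r+1+m$ hyperplanes have normal crossings in $\mathbb P(V/X)$. So their
complements $Z_{g'}\subseteq Z$ form a locally trivial fibration over
this set. If $g'$ is close to $(\ell_0,\ldots,\ell_0)$, then $Z_{g'}$
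contains the image of $\Sigma$. Transport along a path from $g'$ to $g$
deforms our map, within $Z$, to a map into $Z_g$.

Now identify $Z$ with a subset of $\{\ell_0=1\}\subset V/X$. Choose a
linear section $\sigma:V/X\to V$, and a point $v_0\in X$ that lies only
on those hyperplanes of $\Aa$ which contain~$X$. For small $\delta>0$,
the map $a\mapsto v_0+\delta\sigma(a)$ sends a given compact subset of
$Z_g$ into $M$, and it is a section of~$x$ over that subset.

\smallskip\noindent
{\bf (4)} {\em The periods in step {\rm (2)} are not all real.}

The generalized Pochhammer cycle \cite[Sect.\ 6]{Beu}, suitably lifted
and oriented, is a compact $(r-1)$-cycle $\gamma$ in $\widetilde Z$ such
that
\[
 \int_\gamma x_1^{b_1-1}\cdots x_r^{b_r-1}\,dx_1\cdots dx_{r-1}
 \,=\,\frac{\prod_{j=1}^r(1-e^{2\pi\ii b_j})\,\Gamma(b_j)}
           {\Gamma(b_1+\cdots+b_r)}
\]
as functions of $b\in\C^r$. Put $b_j=\lambda_j$ for $j<r$,
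$b_r=1+\lambda_r$, and $s_j=2\pi\ii\lambda_j$. We obtain
\begin{align*}
 J(s)\,&:=\,\int_\gamma e^{\sum_js_j(u_j+c_j)}\,du_1\cdots du_{r-1}\\
 &\phantom{:}=\,(-1)^r\,s_r\,e^{\sum_jc_js_j}\,
   \prod_{j=1}^r\frac{e^{s_j}-1}{s_j}\,\cdot\,
   \frac{\prod_{j=1}^r\Gamma(1+\lambda_j)}
        {\Gamma(1+\lambda_1+\cdots+\lambda_r)}\,.
\end{align*}
By steps (2) and (3), the Taylor coefficients of $J(s)$ are real. Hence
so are those of $\log\big((-1)^rJ(s)/s_r\big)$. The series
$\log((e^s-1)/s)$ has no cubic term, and the cubic term of
$\log\Gamma(1+\lambda)$ is $-\zeta(3)\lambda^3/3$. So the cubic part of
our logarithm is
\[
   \frac{\zeta(3)}{3\,(2\pi\ii)^3}
   \Big((s_1+\cdots+s_r)^3-s_1^3-\cdots-s_r^3\Big)\,.
\]
Since $r\geq2$, the monomial $s_1^2s_2$ occurs, with coefficient
$\zeta(3)/(2\pi\ii)^3$. This number is not real, which is the desired
contradiction.

The statement on $F_k(\C^n)$ follows because the braid arrangement in
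$\C^k$ is Boolean exactly for $k\leq2$.
\end{proof}

\section{An outlook} \label{sect_outlook}

Apart from the Mayer--Vietoris, Thom and K\"unneth isomorphisms, the
proof of Theorem~\ref{thm_split} rests on two facts.
\begin{itemize}
\item[(1)] The codimensions of $X_I$ and $X'_I$ are proportional, with a
positive factor that does not depend on $I$.
\item[(2)] In positive weights, the absolute cohomology of a point is
concentrated in degree~$1$.
\end{itemize}
Both hold in other situations as well.

\begin{expl}
Let $\{X_i\}$ in $V$ and $\{X'_i\}$ in $V'$ be linear arrangements such
that $X_I$ and $X'_I$ have the same codimension for all $I$. For
instance, take two different complex realizations of one matroid. The
proof of Theorem~\ref{thm_split} for $n=2$ applies without change, and
it shows that the complement of $\{X_i\times X'_i\}$ is split. Our
argument says nothing, however, about arrangements with geometric
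lattice that admit no product decomposition.
\end{expl}

Condition (2) is satisfied by the motivic cohomology of a number field
$\Bbbk\subset\C$. Let $\mathrm{DM}$ be the symmetric monoidal
$\infty$-category of Voevodsky motives over $\Bbbk$ with rational
coefficients. The cohomological motive $\mathsf h(X)$ of a smooth
variety is a commutative algebra in $\mathrm{DM}$, and its Betti
realization is the Sullivan algebra of $X(\C)$, see~\cite{Iw}. Let $L$
be the colimit preserving symmetric monoidal functor from weighted
complexes to $\mathrm{DM}$ that sends a copy of $\Q$ in weight $w$ to
$\Q(-w)$.

\begin{thm} \label{thm_motivic}
Let $\Aa$ be an arrangement of proper affine subspaces defined over
$\Bbbk$, let $n\geq2$, and let $M=\MM(\Aa^{(n)})$. Then
$\mathsf h(M)\simeq L(Q)$ as commutative algebras in $\mathrm{DM}$, for
some weighted d.g.a.\ $Q$. If $M(\C)$ is formal, then $Q$ can be chosen
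with zero differential.
\end{thm}

\begin{proof}
In this proof we allow negative degrees. The right adjoint of $L$ is lax
symmetric monoidal, and it takes $\mathsf h(X)$ to the motivic
cohomology algebra $D(X)=\bigoplus_{w\geq0}\mathrm R\Gamma(X,\Q(w))$.
Since we work over $\Q$, we may rectify $D$ to a functor with values in
weighted d.g.a.'s~\cite{Hi}. It satisfies Proposition~\ref{prop_D}, with
the last sentence omitted. Indeed, part (1) is Zariski descent. Part (2)
follows from Borel's computation of $K_*(\Bbbk)\otimes\Q$, see
\cite[Sect.\ 1]{DG}. For part (3) we take $\tau_I$ to be the Thom class.
It identifies $\Q(-c)[-2c]$ with the total fibre of the cube
$(\mathsf h(U_S))_{S\subseteq I}$.

So we can construct $E$, $K$ and $\kappa$ exactly as in the proof of
Theorem~\ref{thm_split}. The adjoint of $\kappa$ is a map
$L(K)\to\mathsf h(U_{\bullet,\bullet})$ of double cubes of commutative
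algebras. On $\Tot_I$ it is a map between zero objects if $X_I$ is
empty, and the tensor product of two Thom isomorphisms otherwise. The
proof of Proposition~\ref{prop_cube} is valid in $\mathrm{DM}$, with $P$
the pullback, and $L$ preserves pullbacks because it is exact. Hence
\[
  L(\Pi K)\,\simeq\,\Pi\,\mathsf h(U_{\bullet,\bullet})\,\simeq\,\mathsf h(M)\,.
\]
Betti realization shows that $\Pi K$ is a rational model of $M(\C)$. We
let $Q$ be its weighted minimal model. The last assertion then follows
from Lemma~\ref{lem_weights}.
\end{proof}

In particular, for $n\geq2$ the motive over $\Q$ of the configuration
space of any number of points in affine $n$-space is formal as a
commutative algebra. Over fields with non-zero $K_2\otimes\Q$,
condition~(2) fails, and step (2) in the proof of
Theorem~\ref{thm_split} is no longer available. We do not know whether
Theorem~\ref{thm_motivic} holds for all arrangements over such fields.

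\begin{thebibliography}{CCM}

\bibitem[Be]{Be} A.~Beilinson, {\em Notes on absolute Hodge cohomology},
Contemp. Math. {\bf 55} (1986), 35--68.

\bibitem[Beu]{Beu} F.~Beukers, {\em Algebraic $A$-hypergeometric
functions}, Invent. Math. {\bf 180} (2010), 589--610.

\bibitem[BH]{BH} P.~Boavida de Brito, G.~Horel, {\em On the formality of
the little disks operad in positive characteristic}, arXiv:1903.09191.

\bibitem[Br]{Br} E.~Brieskorn, {\em Sur les groupes de tresses},
S\'eminaire Bourbaki 1971/72, Lecture Notes in Math. {\bf 317},
Springer, 1973, 21--44.

\bibitem[CCM]{CCM} J.~Carlson, H.~Clemens, J.~Morgan, {\em On the mixed
Hodge structure associated to $\pi_3$ of a simply connected complex
projective manifold}, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981),
323--338.

\bibitem[Ci]{Ci} J.~Cirici, {\em Cofibrant models of diagrams: mixed
Hodge structures in rational homotopy}, arXiv:1307.4968.

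\bibitem[CH]{CH} J.~Cirici, G.~Horel, {\em Mixed Hodge structures and
formality of symmetric monoidal functors}, arXiv:1703.06816.

\bibitem[CCX]{CCX} D.~Cohen, F.~Cohen, M.~Xicot\'encatl, {\em Lie
algebras associated to fiber-type arrangements}, Int. Math. Res. Not.
(2003), 1591--1621.

\bibitem[De]{De} P.~Deligne, {\em Le groupe fondamental de la droite
projective moins trois points}, in: Galois groups over $\Q$, MSRI Publ.
{\bf 16}, Springer, 1989, 79--297.

\bibitem[DG]{DG} P.~Deligne, A.~Goncharov, {\em Groupes fondamentaux
motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005),
1--56.

\bibitem[FY]{FY} E.~M.~Feichtner, S.~Yuzvinsky, {\em Formality of the
complements of subspace arrangements with geometric lattices}, Zap.
Nauchn. Sem. POMI {\bf 326} (2005), 235--247.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, {\em Rational
homotopy theory}, Graduate Texts in Math. {\bf 205}, Springer, 2001.

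\bibitem[Hi]{Hi} V.~Hinich, {\em Rectification of algebras and modules},
Doc. Math. {\bf 20} (2015), 879--926.

\bibitem[Iw]{Iw} I.~Iwanari, {\em Motivic rational homotopy type},
arXiv:1707.04070.

\bibitem[Ma]{Ma} P.~Magalh\~aes, {\em Mixed Hodge formality},
arXiv:2607.21176.

\bibitem[Ma2]{Ma2} P.~Magalh\~aes, {\em Products in absolute Hodge
cohomology and mixed Hodge formality}, arXiv:2609.21034.

\bibitem[Mo]{Mo} J.~Morgan, {\em The algebraic topology of smooth
algebraic varieties}, Publ. Math. IH\'ES {\bf 48} (1978), 137--204.

\bibitem[Na]{Na} V.~Navarro Aznar, {\em Sur la th\'eorie de
Hodge--Deligne}, Invent. Math. {\bf 90} (1987), 11--76.

\end{thebibliography}

\end{document}
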